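# The Modular Law in Quantum Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fuzzy predicates on a convex set form an effect module, and the ideals of this module form a lattice. We prove that one identity in this lattice, the modular law, forces quantum structure. Apart from summands of type I₂, which are also the exception in Gleason's theorem, the lattice is modular if and only if the predicates are the effects of a JBW-algebra. The dimension is arbitrary, and no spectral decomposition, filter, symmetry or inner product is assumed. In finite dimension this determines all convex bodies with a modular face lattice. It also shows that the effects on a Hilbert space of dimension at least three are determined by their lattice of ideals.

## 1 Introduction

Convex sets and effect modules give a common language for classical and quantum probability. Jacobs and Mandemaker [JM] derive the expectation monad from the adjunction between them, which sends a convex set $X$ of states to the effect module $\mathrm{Conv}(X,[0,1])$ of affine predicates. The density matrices and the effects $\mathrm{Ef}(\mathcal H)$ on a Hilbert space are one instance. They point out that a unified account of quantum logic and quantum probability is lacking. Indeed, the adjunction applies to every convex set and does not say which effect modules are quantum.

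The oldest proposal for an answer comes from logic. Birkhoff and von Neumann [BvN] suggested replacing the distributive law by the modular law. For the projections on an infinite-dimensional Hilbert space this law fails. It does hold for the larger lattice of *ideals* of $\mathrm{Ef}(\mathcal H)$, and this lattice exists for every effect module. The present paper shows that here the proposal is essentially complete. There are two parts.

1. If $\mathrm{Conv}(X,[0,1])$ has no summand of type I₂, then its lattice of ideals is modular if and only if it is the unit interval of a JBW-algebra (Theorem 1). JBW-algebras are the Jordan counterparts of von Neumann algebras, and those of types II and III are included.

2. In finite dimension, a convex body with an irreducible modular face lattice is strictly convex or affinely isomorphic to a set of density matrices over $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$ (Theorem 2). This completes a classification begun by Barker [Ba] and by Labardini-Fragoso, Neumann-Coto and Takane [LNT].

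The classical model for these results is the description of simplexes by the Riesz property, which amounts to
$$\text{distributive ideal lattice}\iff\text{commutative algebra}.$$
Its quantum analogue, away from type I₂, is
$$\text{modular ideal lattice}\iff\text{Jordan operator algebra}.$$
The exception is unavoidable, since every strictly convex body has a modular face lattice. Gleason's theorem starts from the projections of a given Hilbert space and recovers the probabilities. Here the operator algebra itself is recovered from a law of logic.

Section 2 fixes terminology and proves the easy direction. Sections 3 and 4 extract Schur complements and a little projective geometry from the modular law. Section 5 constructs filters, and Section 6 shows that they obey a square law. The Jordan product is built in Section 7. Section 8 contains applications, and Section 9 discusses earlier work.

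## 2 A recap on effect modules and faces

### 2.1 Dual order unit spaces

An *order unit space* is an ordered real vector space $V$ with an Archimedean order unit $1$, normed so that $[-1,1]$ is the unit ball. Archimedean effect modules are the unit intervals of such spaces [JM, §3.1], and we work with the spaces. We call $V$ *dual* if $[0,1]$ is compact in some Hausdorff locally convex topology on $V$. The bounded affine functions on a convex set $X$ form a dual space, because $\mathrm{Conv}(X,[0,1])$ is compact for pointwise convergence.

By Ng's theorem [Ng], a dual $V$ is the dual of a Banach space $V_*$, and the weak\* topology agrees with the given one on bounded sets. The cone $V_+$ is weak\* closed by the Krein–Šmulian theorem. So the closed bounded convex set
$$\Sigma=\{\varphi\in V_*\mid \varphi\ge0,\ \varphi(1)=1\}$$
determines the order, and bounded monotone nets converge weak\* to their suprema or infima.

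For a family $(a_i)$ in $V_+$ we write $a_I$ for its finite sums and $\sum a_i$ for their supremum. Zorn's lemma gives the following *exhaustion principle*: if every nonzero $b\in[0,a]$ dominates a nonzero element of a set $\mathcal S\subseteq V_+$, then $a$ is the sum of a family in $\mathcal S$.

### 2.2 Ideals and faces

An *ideal* of $[0,1]$ is a nonempty downset closed under the sums that exist. A *face* is a nonempty downset of $V_+$ closed under addition. Intersection with $[0,1]$ identifies the two lattices. The meet of faces is their intersection, and
$$F\vee G=\{a\ge0\mid a\le f+g\text{ for some }f\in F,\ g\in G\}.$$
We call $V$ *modular* if $(F\vee G)\wedge H=F\vee(G\wedge H)$ for all faces with $F\subseteq H$.

Write $V_F=F-F$. The *principal* face generated by $a\ge0$ is $\langle a\rangle$, with span $V_a$. If $V$ is dual and modular, so is $V_a$ with order unit $a$. Hence results about $V$ apply inside every principal face.

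Faces are *independent* if their meet is $0$, and positive elements are independent if their faces are. If $F$ and $G$ are independent with join $H$, then $G$ is a *complement* of $F$ in $H$. We use three standard consequences of modularity [Bi] without comment.

* If $F,G$ are independent and $R$ is independent of $F\vee G$, then each of the three is independent of the join of the other two.
* If $Y,Y'$ are complements of $F$ in $H$, the *perspectivity* $A\mapsto(A\vee F)\wedge Y$ is an isomorphism from the lattice of faces in $Y'$ to that in $Y$.
* A face with a complement in a principal face is principal. Indeed, if $F\vee G=\langle f+g\rangle$ with $F,G$ independent, $f\in F$ and $g\in G$, then $F=F\wedge(\langle f\rangle\vee G)=\langle f\rangle$.

### 2.3 Jordan algebras

A *JB-algebra* is a complete order unit space with a Jordan product, having $1$ as identity, such that $-1\le a\le1$ implies $0\le a^2\le1$ [HS, Prop. 3.1.6]. A *JBW-algebra* is a JB-algebra that is a dual Banach space.

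**Proposition 1.** *Every JBW-algebra is modular.*

**Proof.** Let $F\subseteq H$ and $x\in H$, with $x\le f+g$ for some $f\in F$ and $g\in G$. Put $h=x+f\in H$. It suffices to find $g'$ with $0\le g'\le g,h$ and $x\le4f+8g'$.

First suppose that $g+h$ is invertible. After an order automorphism we may assume $g+h=1$. Let $e$ be the spectral projection of $h$ for $[\frac12,1]$. With $U_a$ the quadratic operator of $a$, put $g'=\min(g,h)=U_eg+U_{1-e}h$. Then $U_{1-e}x\le g'$ and $U_{1-e}f\le g'$. The operators $U_a$ are positive and satisfy $U_{a+b}+U_{a-b}=2U_a+2U_b$. Therefore
$$U_ex\le U_ef+g'\le 2f+2U_{1-e}f+g'\le2f+3g',$$
and $x\le2U_ex+2U_{1-e}x\le4f+8g'$. In general, replace $g$ by $g+\varepsilon1$ and take a weak\* cluster point of the resulting elements $g'$ as $\varepsilon\to0$. □

## 3 Modularity and Schur complements

From now until Theorem 1, $V$ is dual and modular. The first lemma turns the modular law into an inequality.

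**Lemma 2.** *Let $F,G$ be independent, $v\in V_F$ and $w\in V_G$. If $v+w\ge0$, then $v\ge0$ and $w\ge0$.*

**Proof.** Choose $f\in F$ with $v\in V_f$, and $g\in G$ with $w\le g$. If $v\not\ge0$, there is a least $t>0$ with $v+tf\ge0$. Put $R=\langle v+tf\rangle\subseteq\langle f\rangle$. Since $tf\le(v+tf)+g$, we have $f\in(R\vee G)\wedge\langle f\rangle=R$. So $v+tf\ge\varepsilon f$ for some $\varepsilon>0$, contradicting minimality. The case of $w$ is symmetric. □

Call a face *closed* if it contains the suprema of its bounded increasing nets.

**Lemma 3.** *A face $F$ is closed if and only if it has a complement in $V_+$. In that case each $a\ge0$ is uniquely $a=f+k$ with $f\in F$ and $k$ independent of $F$, and $f$ is the largest element of $F$ below $a$. If $a$ is an order unit, then $F=\langle f\rangle$ and $\langle k\rangle$ is a complement of $F$.*

**Proof.** If $F$ is closed, Zorn's lemma gives a maximal $f\in F\cap[0,a]$, and then $k=a-f$ is independent of $F$. For any such decomposition and any $f'\in F\cap[0,a]$ we have $(f-f')+k\ge0$, so $f'\le f$ by Lemma 2. This gives uniqueness. The last claim is immediate, and it shows that $F$ has a complement.

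Conversely, let $G$ be a complement, and let $f+g$ be an order unit with $f\in F$ and $g\in G$. A net in $F$ bounded by $\lambda(f+g)$ is bounded by $\lambda f$, by Lemma 2. So its supremum lies in $F$. □

We write $f=S_F(a)$; for matrices this is the Schur complement. A *component* of $a$ is an element $b\in[0,a]$ independent of $a-b$. Then every element of $\langle b\rangle$ below $a$ is below $b$. The components of $1$ are the *sharp* effects, and we write $p^\perp=1-p$. Closed faces are exactly the faces generated by sharp effects. Every extreme point of $[0,1]$ is sharp.

**Lemma 4.** *A component of a component of $a$ is a component of $a$. If $(b_i)$ is a family of components with all $b_I\le a$, then each $b_I$ and $\sum b_i$ are components.*

**Proof.** The finite statements follow from the first property in Section 2.2. Let $b=\sum b_i$ and $0\le c\le b,\,a-b$. Then $b-b_I-c\in V_{a-b_I}$ and $b_I+(b-b_I-c)\ge0$. So $c\le b-b_I$ for all $I$, and $c=0$. □

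The next result takes the place of a spectral theorem.

**Lemma 5.**

1. *If $v\not\ge0$, then $v\le-\varepsilon p+\lambda p^\perp$ for some nonzero sharp $p$ and some $\varepsilon,\lambda>0$.*
2. *Every nonzero face contains a nonzero sharp effect.*
3. *Every $a\ge0$ is a sum $\sum\lambda_ip_i$ with $\lambda_i>0$ and $p_i$ sharp.*

**Proof.** (1) Let $\inf_{\varphi\in\Sigma}\varphi(v)=-3\varepsilon<0$. By the Bishop–Phelps theorem [BP], the functionals attaining their infimum on a closed bounded convex set are norm dense. So some $v'$ with $\|v-v'\|<\varepsilon$ attains its infimum at a point $\psi\in\Sigma$. Then $c=v'-\psi(v')1$ is positive and $v\le c-\varepsilon1$. The face $\{a\ge0\mid\psi(a)=0\}$ is closed, proper, and contains $c$. Write it as $\langle p^\perp\rangle$.

(2) For nonzero $a\ge0$, apply (1) to $-a$. This gives $\langle a\rangle\vee\langle p^\perp\rangle=V_+$. Hence $a-S_{\langle p^\perp\rangle}(a)$ generates a complement of $\langle p^\perp\rangle$, which is a nonzero closed face inside $\langle a\rangle$.

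(3) follows by exhaustion. □

## 4 Diamonds and summands of type I₂

A *diamond* $(E,F,K)$ consists of three nonzero principal faces that are pairwise independent, any two having the same join. We then say that $E$ and $F$ are *linked* by $K$. In $\mathrm{Ef}(\mathcal H)$, think of $K$ as the graph of an isomorphism between $E$ and $F$, that is, as a superposition. We need two facts.

**(D1)** Let $E,F$ be independent principal faces, and let $K\subseteq E\vee F$ be nonzero, principal and independent of both. Then $\big((K\vee F)\wedge E,\ (K\vee E)\wedge F,\ K\big)$ is a diamond, since by modularity each of the three joins is $(K\vee E)\wedge(K\vee F)$. In particular, a nonzero principal face inside one member of a diamond determines a *subdiamond*.

**(D2)** Let $A,A'$ be complements of $C$ in a principal face $M$, and let $R$ be independent of $M$. If $A$ is linked to $R$, so is $A'$. This follows from the perspectivity between the complements $A\vee R$ and $A'\vee R$ of $C$.

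A diamond $(E,F,K)$ is *extendable* if some face $R$ independent of $E\vee F$ is linked to one of $E,F,K$. By (D2) it is then linked to all three. Subdiamonds of extendable diamonds are extendable.

A face $M$ is a *summand* if it has a complement $G$ with $V=V_M\oplus V_G$ as ordered vector spaces. It has *type I₂* if $M=E\vee F$ for a diamond $(E,F,K)$ in which $E$ contains no diamond. For a JBW-algebra this is the usual notion: the unit of the summand is the join of two equivalent abelian projections with zero meet.

**Lemma 6.** *If $V$ has no summand of type I₂, every diamond has an extendable subdiamond.*

**Proof.** Let $(E,F,K)$ be a diamond. We first pass to a subdiamond whose join is closed. By Lemma 5(2) we may assume that $E$ is closed, with complement $G$. Then $B=(E\vee F)\wedge G$ is a complement of $E$ in $E\vee F$. Choose a nonzero closed face $B_0\subseteq B$, and let $(E_0,F_0,K_0)$ be the subdiamond with $F_0=(B_0\vee E)\wedge F$. Since $B_0$ has a complement in $B$, perspectivity gives $E_0$ a complement in $E$. So $E_0\vee F_0$ has a complement in $E\vee F_0=E\vee B_0$. This last face has a complement in $V_+$, because $B_0$ has one in $G$. Thus $E_0\vee F_0$ is closed.

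Now assume that $M=E\vee F$ is closed and that no subdiamond is extendable. If $E_1,E_2\subseteq E$ were linked, then $E_2$ would extend the subdiamond determined by $E_1$. So $E$ contains no diamond, and it remains to show that $M$ is a summand.

Let $G$ now be a complement of $M$, and let $a\ge0$. Applying Lemma 3 twice, write $a=m+g+k$ with $m\in M$, $g\in G$, and $k$ independent of both $M$ and $G$. Suppose $k\ne0$. By (D1), some $A\subseteq M$ is linked to some $R\subseteq G$. If $A\wedge E\neq0$, a nonzero principal face in $A\wedge E$ determines an extendable subdiamond. Otherwise $A$ and $(A\vee E)\wedge F$ are complements of $E$ in $A\vee E$, and by (D2) the latter determines an extendable subdiamond. Both cases are excluded, so $k=0$. Hence $V=V_M+V_G$, and by Lemma 2 the sum is direct with the product order. □

From now until Theorem 1 we also assume that $V$ has no summand of type I₂.

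## 5 Filters

Let $Y$ be a complement of $F$ in a principal face $H$. A *filter onto $Y$ along $F$* is a positive linear projection of $V_H$ onto $V_Y$ that vanishes on $F$. The model is $a\mapsto pap$. This section shows that filters exist.

Write $v\preceq w$ if $v\le w+f$ for some $f\in F$. By Lemma 2 this relation coincides with $\le$ on $V_Y$. A *majorant* of $a\in H$ is an element $y\in Y$ with $a\preceq y$.

**Lemma 7.** *The majorants of $a\in H$ form a nonempty downward directed set. Their infimum $U(a)$ has the following properties.*

1. *$U$ is positively homogeneous, subadditive, monotone for $\preceq$, and the identity on $Y$.*
2. *$\langle U(a)\rangle=(\langle a\rangle\vee F)\wedge Y$.*
3. *If $F,\langle a\rangle,\langle b\rangle$ form an independent triple, then $U(a+b)=U(a)+U(b)$.*

**Proof.** Majorants exist since $H=F\vee Y$. Given two of them, choose $f\in F$ with $a\le y_1+f$ and $a\le y_2+f$. Put $y_0=y_1+y_2$ and $y=y_0-S_Y(y_0+f-a)$. Then $a\le y+f$, so $y\ge0$ by Lemma 2. Also $y\le y_i$, because $y_0-y_i\in Y$ lies below $y_0+f-a$. This proves directedness, and (1) follows.

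For (2), let $y_a$ generate $(\langle a\rangle\vee F)\wedge Y$. Then $\langle y_a\rangle\vee F=\langle a\rangle\vee F$, so $y_a\preceq\lambda a$ and $a\preceq\lambda y_a$ for some $\lambda$. Apply (1).

For (3), the positive element $U(a)+U(b)-U(a+b)$ lies below both $U(a)$ and $U(b)$, by monotonicity. These two are independent by (2) and perspectivity. □

For a strictly convex cone with a corner,  $U$ is not additive. The next lemma is where a third face removes this obstruction.

**Lemma 8.** *Let $k\in H$ be nonzero and independent of $F$, and let $\varepsilon>0$. Then $k$ has a nonzero component $b$ with $U(b)\preceq(1+\varepsilon)b$.*

**Proof.** If $\langle k\rangle\wedge Y\ne0$, it contains a nonzero component $b$ of $k$ by Lemma 5(2), and $U(b)=b$. Otherwise $K=\langle k\rangle$ belongs to a diamond $(F_0,Y_0,K)$ with $F_0\subseteq F$ and $Y_0\subseteq Y$. By Lemmas 6 and 5(2) we may replace $k$ by a nonzero component and assume that this diamond is extendable. So there is a face $R=\langle r\rangle$, independent of $F_0\vee Y_0$, and linked to $K$ by some $L$.

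Both $Y_0\vee R$ and $K\vee R$ are complements of $F_0$ in $F_0\vee Y_0\vee R$. Let $U_1$ and $U_2$ be the corresponding maps from Lemma 7, and let $m=U_2U_1$ on $K\vee R$. Then $m(a)\in\langle a\rangle$, the map $m$ is additive on independent pairs, and $m(r)=r$.

We claim that $m(k)\not\ge(1+\varepsilon)k$. Write $k+r=l+l'$ with $l=S_L(k+r)$. Then
$$m(k)-k=\big(m(l)-l\big)+\big(m(l')-l'\big).$$
Suppose the left side is at least $\varepsilon k$. By Lemma 2 both terms on the right are positive. The first then lies in $L\wedge K=0$, so $k\in\langle l'\rangle$. As $l'$ is a component of $k+r$, we get $k\le l'$, that is, $l\le r$. This is impossible, since $l$ generates $L$ and $L\wedge R=0$.

The element $k$ has $U_1$-majorants in $Y_0$, and these are also $U$-majorants. By directedness, $U(k)\le U_1(k)$. Likewise $m(k)$ is the infimum of those $U_2$-majorants of $U_1(k)$ that lie in $K$. The claim therefore gives $k'\in K$ with $U(k)\preceq k'$ and $k'\not\ge(1+\varepsilon)k$.

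Lemma 5(1) in $V_k$ now yields a nonzero component $b$ of $k$ with $k'\le(1+\varepsilon)b+\mu(k-b)$ for some $\mu$. Hence, for some $f\in F$,
$$\big((1+\varepsilon)b+f-U(b)\big)+\mu(k-b)\ge0 .$$
The bracket lies in the span of $F\vee\langle b\rangle$, a face independent of $k-b$. So it is positive by Lemma 2. □

**Proposition 9.** *There is exactly one filter onto $Y$ along $F$, namely the linear extension of $U$.*

**Proof.** Let $a\in H$, put $k=a-S_F(a)$, and fix $\varepsilon>0$. Note that $U(a)=U(k)$. By Lemmas 4 and 8 and Zorn's lemma, $k=\sum b_i$ for components $b_i$ with $U(b_i)\preceq(1+\varepsilon)b_i$. In particular $U(b_I)\preceq(1+\varepsilon)a$.

The elements $U(k)-U(b_I)=U(k-b_I)$ decrease to some $y\in Y$. The face $(\langle y\rangle\vee F)\wedge\langle k\rangle$ lies in every $\langle k-b_I\rangle$. An element of it below $k$ is thus below every $k-b_I$, and is zero. By perspectivity $y=0$. So $U(a)=\sup_IU(b_I)$.

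Do the same for $a'\in H$. From $U(b_I)+U(b'_J)\preceq(1+\varepsilon)(a+a')$ we get $U(a)+U(a')\le(1+\varepsilon)U(a+a')$. Hence $U$ is additive and extends to a filter.

Any filter $\tilde U$ satisfies $\tilde U(a)\le y$ for all majorants $y$ of $a$. So $U-\tilde U$ is positive. It vanishes on the order units in $F+Y$, and is therefore zero. □

**Proposition 10.**

1. *For principal faces $F_0\subseteq F$ and $Y_0\subseteq Y$, the filter $U$ restricts to the filter onto $Y_0$ along $F_0$.*
2. *Let $U'$ be the filter onto another complement $Y'$ of $F$. Then $U$ restricts to an order isomorphism $V_{Y'}\to V_Y$, and $U=UU'$. Hence $N_F=\ker U$ does not depend on $Y$, and $U'$ restricts to the inverse isomorphism.*
3. *If $F,G,R$ is an independent triple with join $H$, then $N_F\cap N_G\subseteq V_{F\vee G}$.*

**Proof.** (1) follows from uniqueness.

(2) Let $Y'=\langle k_0\rangle$ and $y_0=Uk_0$. By Lemma 7(2), an element of $Y'$ generates $Y'$ if and only if its image generates $Y$. Suppose $k\in V_{Y'}$ has $Uk\ge0$ but $k\not\ge0$, and let $t>0$ be least with $k+tk_0\ge0$. Then $U(k+tk_0)\ge ty_0$, so $k+tk_0$ generates $Y'$, a contradiction. Thus $U$ reflects the order on $V_{Y'}$.

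By perspectivity and uniqueness in Lemma 3, each component of $y_0$ is the image of a component of $k_0$. Given $y\in[0,y_0]$, Lemma 5(3) in $V_{y_0}$ therefore gives $y=\sum Uk_i$ and $y_0-y=\sum Uk'_j$ with $k_i,k_j'\in Y'$. Since $U$ reflects the order, $k=\sum k_i$ and $k'=\sum k'_j$ exist and $k+k'\le k_0$. As $Uk\ge y$ and $Uk'\ge y_0-y$, we get $Uk=y$. So $U$ is an order isomorphism $V_{Y'}\to V_Y$.

In particular it preserves infima. For $a\in H$ we have $Ua\le Uk$ for each majorant $k\in Y'$ of $a$, so $Ua\le UU'a$. Equality holds at the order units in $F+Y'$, hence everywhere.

(3) Choose generators $f,g,r$ of $F,G,R$. Write $U_F$ for the filter onto $F$ along $G\vee R$, and $U_{FG}$ for the filter onto $F\vee G$ along $R$, and so on. Let $v\in N_R$. For small $\delta>0$ the element $f+g+r+\delta v$ is an order unit of $V_H$. So it equals $r'+k$, with $r'\in R$ and $k$ in a complement of $R$. Since $U_{FG}k=f+g$, part (2) splits $k$ into a preimage of $f$ and a preimage of $g$. These lie in $F\vee R$ and $G\vee R$, by Lemma 7(2). Thus $V_H=V_{F\vee G}+V_{F\vee R}+V_{G\vee R}$. By (1), on each of these three subspaces we have
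$$\mathrm{id}=U_{FG}+U_{FR}+U_{GR}-U_F-U_G-U_R. \tag{1}$$
If $U_{GR}v=U_{FR}v=0$, then also $U_Fv=U_Gv=U_Rv=0$, since $U_F=U_FU_{FR}$ by uniqueness, and similarly for the others. So $v=U_{FG}v$. □

Equation (1) is Sorkin's sum rule [So], the absence of third-order interference. It has appeared here as a consequence of the modular law.

## 6 Translations and the square law

Let $F,G$ be independent principal faces, with filters $U_F,U_G$ in $V_{F\vee G}$. Put $W=\ker U_F\cap\ker U_G$. Then
$$V_{F\vee G}=V_F\oplus W\oplus V_G,\qquad N_F=V_F\oplus W .$$
For $\lambda\in\mathbb R$, let $\Psi_\lambda$ act on the three summands as $\lambda^2$, $\lambda$ and $1$. These maps are compatible with passing to subfaces, by Proposition 10(1). Our aim is to show that they are positive. We first obtain automorphisms by composing three perspectivities.

**Lemma 11.** *Suppose that $F$ is linked to a face $R$ independent of $F\vee G$. For each complement $Y$ of $F$ in $F\vee G$ there is an order automorphism $n$ of $V_{F\vee G}$ such that:*

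* *$n$ is the identity on $V_F$;*
* *$nv-v\in V_F$ for $v\in N_F$;*
* *on $V_G$, the map $n$ is the filter onto $Y$ along $F$.*

**Proof.** Let $L$ link $F$ and $R$. Put $M=F\vee G$, $A=L\vee G$ and $A'=L\vee Y$. In $M\vee R$, the faces $M,A,A'$ are complements of $R$, and $A,A'$ are also complements of $F$. The filters along $R$ give order isomorphisms $\alpha\colon V_M\to V_A$ and $\alpha'\colon V_M\to V_{A'}$. A filter along $F$ gives $\sigma\colon V_A\to V_{A'}$. Define $n=\alpha'^{-1}\sigma\alpha$.

On $V_F$, both $\alpha$ and $\alpha'$ are the filter onto $L$ along $R$, and $\sigma$ is the identity on $V_L$. This gives the first property. The third holds because $\alpha$ fixes $V_G$ and $\alpha'$ fixes $V_Y$.

Let $v\in N_F\cap V_M$. By uniqueness of filters, an order isomorphism taking one face to another also matches their kernels. So $\alpha v$ and $\sigma\alpha v$ lie in $N_L$. Their difference lies in $N_F$ as well, by the definition of $\sigma$. By Proposition 10(3) it lies in $V_{F\vee L}=V_{F\vee R}$. Applying the filter onto $M$ along $R$ gives $nv-v\in V_F$. □

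**Lemma 12.** *If $(F,G,\langle k\rangle)$ is an extendable diamond, then $\Psi_\lambda k\ge0$ for all $\lambda\in\mathbb R$.*

**Proof.** Put $g=U_Gk$, a generator of $G$. Each complement $Y$ of $F$ in $F\vee G$ contains exactly one element with image $g$ under $U_G$. This element generates $Y$ and has the form $c+x+g$, with $c\in V_F$ and $x\in W$. By Lemma 2, $c$ is the least element of $V_F$ with $c+x+g\ge0$. So $x$ determines both $c=c(x)$ and $Y$. Note that $c(x)\ge0$, by applying $U_F$.

Let $D\subseteq W$ be the set of all $x$ that occur. It is a neighbourhood of $0$: if $F=\langle f\rangle$ and $x$ is small, apply Lemma 3 to the order unit $f+x+g$.

For $x\in D$, let $n_x$ be the automorphism from Lemma 11. It satisfies $n_xg=c(x)+x+g$, and $n_xz=z+\beta_x(z)$ for $z\in W$, where $\beta_x\colon W\to V_F$ is linear. For $z\in D$ the element
$$n_x\big(c(z)+z+g\big)=\big(c(x)+c(z)+\beta_x(z)\big)+(x+z)+g$$
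again generates a complement of $F$. So $D+D\subseteq D$, whence $D=W$, and
$$c(x+z)=c(x)+c(z)+\beta_x(z).$$
Thus $\beta_x(z)$ is symmetric, hence bilinear, and $d(x)=c(x)-\frac12\beta_x(x)$ is additive. For rational $t$ of either sign, $0\le c(tx)=t\,d(x)+\frac12t^2\beta_x(x)$. This forces $d=0$, so $c(\lambda x)=\lambda^2c(x)$ for all real $\lambda$.

Finally $k=c(x)+x+g$ for some $x$, and $\Psi_\lambda k=c(\lambda x)+\lambda x+g\ge0$. □

For a sharp effect $p$, we apply this notation to $F=\langle p\rangle$ and $G=\langle p^\perp\rangle$, writing $U_p$, $U_{p^\perp}$, $W_p$ and $\Psi^p_\lambda$.

**Proposition 13.** *$\Psi_\lambda^p$ is positive for every sharp $p$ and every $\lambda\in\mathbb R$.*

**Proof.** Write $a\ge0$ as $f+g+k$, with $f\in F$, $g\in G$, and $k$ independent of both $F$ and $G$. Only $k$ needs attention. By (D1), Lemma 6 and exhaustion, $k=\sum k_i$, where each $\langle k_i\rangle$ forms an extendable diamond with subfaces of $F$ and $G$. So $\Psi^p_\lambda k_I\ge0$ by Lemma 12. On $V_k$ the maps $U_p$ and $U_{p^\perp}$ are order isomorphisms onto spans of principal faces, by Proposition 10. They therefore preserve the supremum of the $k_I$. Hence $\Psi^p_\lambda k_I\to\Psi^p_\lambda k$ weak\*, and $\Psi^p_\lambda k\ge0$. □

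## 7 The Jordan product

A bounded operator $D$ on $V$ is an *order derivation* if $e^{tD}$ is positive for all real $t$. Order derivations form a Lie algebra. By a theorem of Evans and Hanche-Olsen [EH], $D$ is one exactly when $\omega(a)=0$ implies $\omega(Da)=0$, for positive elements $a$ and positive functionals $\omega$. See [AS1, Ch. 1] for both facts.

**Lemma 14.** *Let $D$ be an order derivation.*

1. *If $p$ is sharp and $b\in\langle p^\perp\rangle$, then $U_pDb=0$ and $U_pD^2b\ge0$.*
2. *If $\|D\|\le1$, then $\pm Da\le t^{-1}a+t\|a\|1$ for $a\ge0$ and $0<t\le1$. Conversely, a bounded operator satisfying these inequalities is an order derivation.*
3. *If $a=\sum a_i$, then $Da_I\to Da$ weak\*. So $D$ is determined by its values on sharp effects.*

**Proof.** (1) The curve $t\mapsto U_pe^{tD}b$ lies in $V_+$ and vanishes at $t=0$. (2) We have $0\le e^{\mp tD}a\le a\mp tDa+t^2\|a\|1$. The converse follows from [EH]. (3) Rescale $D$, apply (2) to $a-a_I$, and use Lemma 5(3). □

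For sharp $p$, put
$$T_p=\tfrac12(\mathrm{id}+U_p-U_{p^\perp}).$$
Its eigenspaces are $V_p$, $W_p$ and $V_{p^\perp}$, with eigenvalues $1$, $\frac12$ and $0$. Since $e^{tT_p}=\Psi^p_{e^{t/2}}$, it is an order derivation. Also $\|2T_p-\mathrm{id}\|\le1$. The first half of the next proof is the commutator argument of Iochum and Shultz [IS].

**Lemma 15.** *For sharp $p,q$ we have $T_pq=T_qp$. Moreover, $T_p$ is weak\* continuous on bounded sets.*

**Proof.** Put $z=T_pq-T_qp=[T_p,T_q]1$. By Lemma 14(1),
$$U_pz=U_pT_qp^\perp=0,\qquad U_{p^\perp}z=-U_{p^\perp}T_qp=0.$$
So $T_pz=\frac12z$, and symmetrically $T_qz=\frac12z$. Hence $[T_p,T_q]z=0$, and $1+tz=e^{t[T_p,T_q]}1\ge0$ for all real $t$. Thus $z=0$.

By Proposition 13, the unit ball of $W_p$ is
$$B=\{x\mid \pm x\le tp+t^{-1}p^\perp\text{ for all }t>0\},$$
which is weak\* compact. Addition is a continuous injection on the compact set $[-p,p]\times2B\times[-p^\perp,p^\perp]$, and its image contains $[-1,1]$. So the three components of an element of $[-1,1]$ depend continuously on it. □

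**Proposition 16.** *There are order derivations $T_a$ for $a\in V$, extending the $T_p$, such that $ab=T_ab$ is a commutative bilinear product with identity $1$ and $\|ab\|\le\|a\|\|b\|$. It is separately weak\* continuous on bounded sets, and it is preserved by every unital order automorphism.*

**Proof.** Let $\mathcal D$ be the closure of the convex hull of the operators $2T_p-\mathrm{id}$, in the topology of pointwise weak\* convergence. It is a compact set of contractions. By Lemma 14(2) it consists of order derivations. By Lemma 15, each $D\in\mathcal D$ satisfies $Dq=T_q(D1)$ for all sharp $q$.

The map $D\mapsto D1$ from $\mathcal D$ to $[-1,1]$ is continuous. It is injective by Lemma 14(3), and surjective by the Krein–Milman theorem, since extreme effects are sharp. So it is a homeomorphism. After scaling, each $a\in V$ has a unique order derivation $T_a$ with $T_aq=T_qa$ for all sharp $q$. It is linear in $a$, it satisfies $\|T_a\|\le\|a\|$, and $a\mapsto T_ab$ is weak\* continuous on bounded sets.

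The equation $T_ab=T_ba$ holds for sharp $a$, and so for all $a$ by Lemmas 5(3) and 14(3). Finally, a unital order automorphism $\gamma$ satisfies $\gamma T_q\gamma^{-1}=T_{\gamma q}$, by uniqueness of filters. The characterization of $T_a$ then gives $\gamma T_a\gamma^{-1}=T_{\gamma a}$. □

In particular, $\Psi_{-1}^p$ is an algebra automorphism. Each commutator $[T_a,T_b]$ is an order derivation that kills $1$. It generates unital automorphisms, and is therefore a derivation of the product.

**Lemma 17.** *Squares are positive.*

**Proof.** Suppose $a^2\not\ge0$. By Lemma 5(1), $U_p(a^2)\le-\varepsilon p$ for some nonzero sharp $p$ and $\varepsilon>0$. Let $\lambda$ be largest with $U_pa\ge\lambda p$, and fix $\delta>0$. Lemma 5(1) in $V_p$ gives a nonzero sharp $e\le p$ with $\lambda e\le U_ea\le(\lambda+\delta)e$. Also $U_e(a^2)\le-\varepsilon e$, since $U_e=U_eU_p$.

Put $y=a-U_ea-\lambda e^\perp$. Then $U_ey=0$ and $\|a-(y+\lambda1)\|\le\delta$. With $y_0=U_{e^\perp}y$ we have $y=2T_ye^\perp-y_0$. So Lemma 14(1) gives
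$$U_e(y^2)=2U_eT_y^2e^\perp-U_eT_yy_0\ge0 .$$
Hence $U_e\big((y+\lambda1)^2\big)\ge0$, and $U_e(a^2)\ge-\delta(2\|a\|+\delta)e$. For small $\delta$ this is a contradiction. □

**Lemma 18.** *The product satisfies the Jordan identity $[T_a,T_{a^2}]=0$.*

**Proof.** We show that the multilinear map
$$J(a,b,c,d)=\big([T_a,T_{bc}]+[T_b,T_{ca}]+[T_c,T_{ab}]\big)d$$
vanishes. It is symmetric in $a,b,c$. Its symmetry in $c,d$ is exactly the statement that $[T_c,T_d]$ acts on $ab$ as a derivation. So $J$ is totally symmetric. By continuity we may take $a=p$ sharp, and $b,c,d$ in eigenspaces of $T_p$.

For $u\in V_p+V_{p^\perp}$, the operator $T_u$ commutes with $\Psi^p_{-1}$. Together with Lemma 14(1), this shows that $T_u$ preserves all three eigenspaces, so it commutes with $T_p$. If $b,c$ lie in the same eigenspace, then $bc$ is fixed by $\Psi_{-1}^p$, and $J(p,b,c,d)=[T_p,T_{bc}]d=0$.

By symmetry, the only remaining case is $b\in V_p$, $c\in V_{p^\perp}$, $d\in W_p$. Then $bc\in V_p\cap V_{p^\perp}=0$, and direct evaluation gives
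$$J(p,b,c,d)=[T_c,T_b]d,\qquad J(p,b,d,c)=\tfrac12[T_c,T_b]d .$$
These are equal, so both vanish. □

We can now state the main result.

**Theorem 1.** *Let $V$ be a dual order unit space, such as the space of bounded affine functions on a convex set.*

1. *If $V$ has no summand of type I₂, then the ideals of its unit interval form a modular lattice if and only if $V$ is a JBW-algebra, with its given order and unit.*
2. *In general, if this lattice is modular, then $V$ is the direct sum of a JBW-algebra and a bounded product of summands of type I₂.*

**Proof.** (1) If $V$ is modular, Proposition 16 and Lemmas 17 and 18 make it a JB-algebra, and it is a dual Banach space. The converse is Proposition 1.

(2) Take a maximal independent family of type I₂ summands $\langle z_i\rangle$, with $z_i$ sharp, and put $z=\sum z_i$. For $a\ge0$, let $a_i$ be its part in $\langle z_i\rangle$. Then $0\le a-\sum a_i\le\|a\|(1-z_I)$ for every $I$, so this remainder lies in $\langle z^\perp\rangle$. Hence $V$ is the direct sum of $V_{z^\perp}$ and the bounded product of the $V_{z_i}$. By maximality, (1) applies to $V_{z^\perp}$. □

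## 8 Convex bodies, Hilbert spaces and Gleason's theorem

In finite dimension every order unit space is dual and every face is closed. A lattice is *irreducible* if it is not a product of two nontrivial lattices.

**Theorem 2.** *Let $X\subseteq\mathbb R^d$ be a compact convex set whose face lattice is modular and irreducible. Then $X$ is a point, or strictly convex, or affinely isomorphic to the set of $n\times n$ density matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ with $n\ge3$, or over $\mathbb O$ with $n=3$.*

**Proof.** Let $V_+$ be the cone over $X$. It has the same face lattice, and by irreducibility it has no nontrivial summand. The lattice is complemented by Lemma 3. Being modular, irreducible and of finite length, it is a projective geometry [Bi]. So every face of height at least two contains a diamond. If $V$ has type I₂, the lattice therefore has height two, and $X$ is strictly convex.

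Otherwise $V$ is a simple Euclidean Jordan algebra of rank different from two, by Theorem 1. These algebras are classified in [JNW]. The base $X$ is $\{a\ge0\mid\mathrm{tr}(ha)=1\}$ for some invertible $h\ge0$, and the quadratic operator of $h^{1/2}$ maps it onto the density matrices. □

A cone with a reducible face lattice is a direct sum [LNT, Lemma 1]. So the finite-dimensional proper cones with a modular face lattice are exactly the direct sums of symmetric cones and strictly convex cones.

The next result uses no orthogonality relation on the lattice and no bound on the dimension.

**Theorem 3.** *Let $X$ be a convex set and $\mathcal H$ a complex Hilbert space with $\dim\mathcal H\ge3$. If $\mathrm{Conv}(X,[0,1])$ and $\mathrm{Ef}(\mathcal H)$ have isomorphic lattices of ideals, then they are isomorphic effect modules.*

**Proof.** The common lattice is modular and irreducible. It is not of type I₂, because a closed face of $\mathrm{Ef}(\mathcal H)$ without diamonds has rank at most one. By Theorem 1, $\mathrm{Conv}(X,[0,1])$ is the unit interval of a JBW-factor. Its projections correspond to the complemented faces, so its projection lattice is isomorphic to that of $\mathcal H$.

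The factor thus has type I and rank at least three. By [HS, Ch. 7] it is the exceptional algebra, or consists of the self-adjoint operators on a real, complex or quaternionic Hilbert space $\mathcal H'$. The projective plane below a projection of rank three determines the coordinate ring, which must be $\mathbb C$. The dimension is the least cardinality of a set of atoms with join $1$, so $\mathcal H'\cong\mathcal H$. □

Finally we return to the expectation monad. Its observable algebras are the compact convex subsets of locally convex spaces [JM].

**Corollary 19.** *Let $X$ be such an algebra, and suppose that $\mathrm{Conv}(X,[0,1])$ is modular with no summand of type I₂. Then $X$ is affinely isomorphic to the normal state space of a JBW-algebra. Moreover, every finitely additive probability measure on the sharp predicates extends uniquely to an effect module map $\mathrm{Conv}(X,[0,1])\to[0,1]$.*

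**Proof.** The bounded affine functions on $X$ form the dual of a base norm space with base $X$. Apply Theorem 1 and uniqueness of the predual [HS, Ch. 4]. The second claim is then Gleason's theorem for JBW-algebras without type I₂ summand, due to Bunce and Wright [BW]. □

## 9 The modular law among other characterizations

Reading the faces of a convex set as its logic goes back to Mielnik [Mi]. Modular face lattices were studied in low dimensions by Barker [Ba]. The closest earlier result is that of [LNT]. Under the hypotheses of Theorem 2, they show that a body that is not strictly convex admits a face-preserving homeomorphism onto a set of density matrices, unless its dimension is 8, 14 or 26. They ask which convex bodies occur. Theorem 2 replaces the homeomorphism by an affine isomorphism and settles the three remaining dimensions. In particular, the octonionic plane is the only non-Desarguesian face lattice.

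Earlier characterizations of Jordan operator algebras start from more structure.

* Alfsen and Shultz [AS2], and Iochum and Shultz [IS], assume filters and a spectral theory, together with a Hilbert ball or ellipticity condition.
* The Koecher–Vinberg theorem and Connes' characterization of natural cones [Co] assume an inner product and a supply of automorphisms.
* Barnum and Hilgert [BH] assume spectrality and strong symmetry, in finite dimension.
* Van de Wetering [vdW] assumes a sequential product, with further conditions in infinite dimension.
* Roelands and Tiersma [RT] assume a gauge-reversing bijection of the open cone.

In Theorem 1, filters, automorphisms and spectral theory all come out of the lattice identity.

Several ingredients are borrowed. The map $S_F$ is the shorted operator of Krein and of Anderson and Trapp [AT]. Proposition 1 is a Jordan form of the fact that operator ranges form a modular lattice [FW]. Lemma 11 adapts the construction of elations from perspectivities in projective geometry. Order derivations originate in [Co]. Commutative algebras whose commutators $[T_a,T_b]$ are derivations were studied by Osborn [Os], and Desmet [De] uses idempotents to derive the Jordan identity for them, in a way related to Lemma 18.

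Some completeness assumption is necessary in Theorem 1. The continuous affine functions on a Choquet simplex have a distributive face lattice, but they form a JB-algebra only when the simplex is a Bauer simplex. We do not know whether monotone completeness can replace duality. Compactness was used essentially in Lemma 5 and in Section 7.
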